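\documentclass[twocolumn,pre,amsmath,amssymb,floatfix]{revtex4}
\usepackage{bm}
\newcommand{\bd}{\bm}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\dt}{\tilde{\partial}_\Lambda}

\begin{document}

\title{Effective average action with full momentum dependence which is exact at
next-to-leading order in $4-D$, $D-2$ and $1/N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a truncation of the effective average action of the $O(N)$ model
which keeps the full momentum and field dependence of the two-point function.
Its flow equations close on the local potential and two functions of momentum
and density, respect the symmetry, and do not refer to the bare action. For any
smooth regulator we show that they yield the exact two-point function to two
loops, the exact potential and transverse self-energy to next-to-leading order
in $1/N$, and the exact two-loop flow of the nonlinear $\sigma$ model. A single
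set of equations thus gives the exponents $\eta$ and $\nu$ exactly to order
$\epsilon^2$ in $D=4-\epsilon$, to order $\epsilon^2$ in $D=2+\epsilon$, and to
order $1/N$. All results are analytical. The equations are not solved here for
small $N$ in $D=3$.
\end{abstract}
\maketitle

The nonperturbative renormalization group (NPRG) follows the effective average
action $\Gamma_\Lambda$ as an infrared regulator $R_\Lambda$ is removed. Its
flow is given by the exact equation \cite{Wetterich93,Morris94}
\begin{equation}
\partial_\Lambda\Gamma_\Lambda=\frac12\Tr\Big[\partial_\Lambda R_\Lambda
\big(\Gamma^{(2)}_\Lambda+R_\Lambda\big)^{-1}\Big]\, ,
\label{eq:wetterich}
\end{equation}
which in practice has to be truncated, see Refs.~\cite{Berges02,Dupuis21} for
reviews. High orders of the derivative expansion (DE) give very precise
critical exponents for the three-dimensional $O(N)$ model
\cite{Balog19,DePolsi20}, but they describe only momenta below the cutoff
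$\Lambda$.

Two schemes are commonly used at finite momenta. The one of Blaizot,
M\'endez-Galain and Wschebor (BMW) \cite{Blaizot06,Benitez12} closes the flow of
the two-point function in a background field by dropping the loop momentum from
the higher vertices. Hasselmann's nonlocal potential approximation (NLPA)
\cite{Hasselmann12}, developed further by Rose and Dupuis \cite{Rose18}, starts
instead from an invariant Ansatz for $\Gamma_\Lambda$ with two momentum
dependent couplings, so that the symmetry is preserved automatically.

Any truncation can be tested in the three limits where the model has a small
parameter: near $D=4$, near $D=2$, and at large $N$. Simple truncations already
reproduce the leading order of the exponents in all three \cite{Berges02}. The
next order is much harder to obtain. In $D=3$ the BMW scheme gives $\eta=0.23/N$
and $\nu=1-1.034/N$, whereas the exact values are $0.270/N$ and $1-1.081/N$
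\cite{Benitez12}. The DE at order $\partial^2$ misses the two-loop coefficient
of the nonlinear $\sigma$ model by $13$ to $21\%$ \cite{Gersdorff01}, and in
$D=4$ the DE approaches the two-loop beta function only as its order tends to
infinity \cite{Morris99}. We shall see that the symmetric NLPA gives the
two-loop self-energy correctly only for $N=1$.

Here we construct an invariant Ansatz which is exact at next-to-leading order in
all three limits. To our knowledge this has not been achieved by a closed
truncation before. The closest earlier work is that of Papenbrock and Wetterich
\cite{Papenbrock95}, who proposed to express irrelevant couplings by
renormalization group improved one-loop formulas and so recovered the two-loop
flow in $D=4$ (see also Refs.~\cite{Kopietz01,Schehr03}). We adopt their idea,
and our weak coupling argument is a functional version of theirs. New are the
form of the Ansatz, which includes a term beyond one loop, and its exactness at
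large $N$ and near $D=2$, where a weak coupling expansion does not apply.
Another route is to design flows which integrate to a prescribed diagrammatic
resummation \cite{Blaizot11,Kugler18} and inherit its accuracy.

In Sec.~\ref{sec:scheme} we define the scheme and analyze it at weak coupling,
at large $N$ and at low temperature. The consequences for critical exponents and
for finite momenta are collected in Sec.~\ref{sec:results}, and
Sec.~\ref{sec:conclusions} contains our conclusions.

\section{Loop-completed nonlocal potential approximation}
\label{sec:scheme}

We consider a field $\bd\varphi$ with $N\geq2$ components in $2\leq D<4$
dimensions and the bare action
\begin{equation}
S=\int_x\Big[\frac12(\nabla\bd\varphi)^2+r\rho+\frac{u_0}{2}\rho^2\Big]\, ,
\qquad \rho=\frac{\bd\varphi^2}{2}\, .
\end{equation}
We write $\int_x=\int d^Dx$, $\int_k=\int d^Dk/(2\pi)^D$ and
$C(k)=k^2+R_\Lambda(k)$. The regulator is smooth, positive at $k=0$ and rapidly
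decaying, and is otherwise arbitrary. The index $\Lambda$ is mostly suppressed.

\subsection{Ansatz and flow equations}
\label{sec:ansatz}

Let $\Phi$ be a functional which is invariant under $O(N)$ and Euclidean
transformations. In a homogeneous field it has the value $\int_xU(\rho)$ and the
Hessian
\begin{equation}
\Phi^{(2)}_{ab}(k)=\delta_{ab}\big[U'(\rho)+\sigma(k,\rho)\big]
+\varphi_a\varphi_b\,u(k,\rho)\, ,
\end{equation}
with $\sigma(0,\rho)=0$ and $u(0,\rho)=U''(\rho)$. Primes denote derivatives
with respect to $\rho$. We call $(U,\sigma,u)$ the \emph{data} of $\Phi$.

Any set of data is realized by a simple invariant functional. We introduce
\begin{subequations}
\begin{align}
X(\bd x,\bd y)&=\bd\varphi(\bd x)\cdot\bd\varphi(\bd y)\, ,\\
Y(\bd x,\bd y)&=X(\bd x,\bd y)-\rho(\bd x)-\rho(\bd y)\nonumber\\
&=-\tfrac12\big[\bd\varphi(\bd x)-\bd\varphi(\bd y)\big]^2\, ,
\end{align}
\end{subequations}
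and associate with a function $h(k,\rho)$ the symmetric kernel
\begin{equation}
\hat h(\bd x,\bd y)=\int_ke^{i\bd k\cdot(\bd x-\bd y)}\,
\frac{h(k,\rho(\bd x))+h(k,\rho(\bd y))}{2}\, .
\end{equation}
We then define
\begin{subequations}
\label{eq:A}
\begin{align}
A&=F[\rho]+\frac12\int_{x,y}\hat\sigma(\bd x,\bd y)\,Y(\bd x,\bd y)\, ,\\
F[\rho]&=\int_xU(\rho)-\frac14\int_{x,y}\hat u(\bd x,\bd y)
\big[\rho(\bd x)-\rho(\bd y)\big]^2\, .
\end{align}
\end{subequations}
Both $Y$ and $[\rho(\bd x)-\rho(\bd y)]^2$ are of second order in the deviation
from a homogeneous field. In the Hessian the kernels can therefore be evaluated
at constant $\rho$, and the data of $A$ are $(U,\sigma,u)$. If $\sigma$ and
$u-U''$ do not depend on $\rho$, then $A$ is the Ansatz of
Ref.~\cite{Hasselmann12}.

Let ${\cal P}\Phi$ be the functional (\ref{eq:A}) built from the data of $\Phi$.
The map ${\cal P}$ is a linear projection, and $(1-{\cal P})\Phi$ has vanishing
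data. Invariants with at most two derivatives are of the form (\ref{eq:A}), with
$\sigma$ and $u-U''$ proportional to $k^2$, so that $1-{\cal P}$ annihilates
them.

We now use the data to model the part of $\Gamma_\Lambda$ which ${\cal P}$
discards. With the local mass $\chi(\bd x)=\delta F/\delta\rho(\bd x)$ and the
operator ${\cal G}=(C+\hat\sigma+\chi)^{-1}$ we put
\begin{subequations}
\begin{align}
L[\chi,X]&=\frac N2\Tr\ln{\cal G}^{-1}
+\frac12\Tr\ln\big[1+\hat u\,({\cal G}\circ X)\big]\, ,\label{eq:L}\\
J(\bd x)&=\frac{\delta}{\delta\chi(\bd x)}
\Big\{L[\chi,X]-L[\chi,X-Y]\Big\}\, .\label{eq:J}
\end{align}
\end{subequations}
Here ${\cal G}\circ X$ is the operator with kernel
${\cal G}(\bd x,\bd y)X(\bd x,\bd y)$, the traces run over space only, and the
derivative in Eq.~(\ref{eq:J}) is taken at fixed $\hat\sigma$, $\hat u$, $X$ and
$Y$. The loop-completed NLPA (LNLPA) is the Ansatz
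\begin{align}
\Gamma_\Lambda[\bd\varphi]&=\frac12\int_x(\nabla\bd\varphi)^2+A
+(1-{\cal P})L[\chi,X]\nonumber\\
&\quad+\frac12\int_{x,y}J(\bd x)\,\hat u(\bd x,\bd y)\,J(\bd y)\, .
\label{eq:ansatz}
\end{align}

Since $J=O(Y)$, the last term is of fourth order in the deviation from a
homogeneous field. Neither of the two new terms therefore changes the data, and
the propagators are
\begin{subequations}
\begin{align}
G_\perp^{-1}(k)&=C(k)+U'+\sigma(k,\rho)\, ,\\
G_\parallel^{-1}(k)&=G_\perp^{-1}(k)+2\rho\,u(k,\rho)\, .
\end{align}
\end{subequations}
We shall also need the screened interaction
\begin{equation}
{\cal D}=u-2\rho u^2G_\parallel=\big(u^{-1}+2\rho G_\perp\big)^{-1}\, .
\label{eq:D}
\end{equation}
The identity $\det(1+MM')=\det(1+M'M)$ gives
\begin{equation}
L=\frac12\Tr\ln\big[\delta_{ab}{\cal G}^{-1}+\varphi_a\hat u\varphi_b\big]\, ,
\label{eq:Lmatrix}
\end{equation}
where the trace now includes the $O(N)$ indices. The vertices of $L$ are thus
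one-loop diagrams with the full propagators $G_\perp$ and $G_\parallel$.

We insert Eq.~(\ref{eq:ansatz}) into Eq.~(\ref{eq:wetterich}) and equate the
data of both sides. For a background field in direction $1$ this gives
\begin{equation}
\partial_\Lambda U=\frac12\int_q\partial_\Lambda R_\Lambda(q)
\big[G_\parallel(q)+(N-1)G_\perp(q)\big]
\label{eq:flowU}
\end{equation}
and
\begin{align}
\partial_\Lambda\Gamma^{(2)}_{cc}(k)&=\frac12\sum_a\int_q\dot G_a(q)\,
\Gamma^{(4)}_{aacc}(\bd q,-\bd q,\bd k,-\bd k)\nonumber\\
&\quad-\sum_{a,b}\int_q\dot G_a(q)\,G_b(|\bd k+\bd q|)\nonumber\\
&\qquad\quad\times\big[\Gamma^{(3)}_{abc}(\bd q,-\bd k-\bd q,\bd k)\big]^2\, ,
\label{eq:flow2}
\end{align}
with $G_1=G_\parallel$, $G_{a\geq2}=G_\perp$ and
$\dot G_a=\dt G_a=-G_a^2\partial_\Lambda R_\Lambda$. The derivative $\dt$ acts
only on the explicit regulator in the propagators. For $c=2$ the left-hand side
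is $\partial_\Lambda(U'+\sigma)$, and for $c=1$ it is
$\partial_\Lambda(U'+\sigma+2\rho u)$. The vertices are the derivatives of
Eq.~(\ref{eq:ansatz}), which is determined by the data. Thus
Eqs.~(\ref{eq:flowU}) and (\ref{eq:flow2}) are closed, and they have the same
unknowns as the BMW equations. Because both follow from one invariant
functional, Eq.~(\ref{eq:flow2}) at $k=0$ is the second field derivative of
Eq.~(\ref{eq:flowU}). In the BMW scheme this relation has to be restored by a
subtraction \cite{Benitez12}.

The new terms need no ultraviolet cutoff if the data behave regularly at large
loop momentum $l$. By this we mean that $G_\perp$, $G_\parallel$ and $u$ behave
as powers of $l$ up to logarithms, that each $l$ derivative lowers the power by
one while $\rho$ derivatives do not raise it, that $uG_\perp$ is bounded, and
that $G_\perp=O(l^{-2+\gamma})$ with $\gamma<4-D$. Expand the integrand of a
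vertex of $L$ in the external momenta. The terms up to second order belong to
invariants with at most two derivatives and are removed by $1-{\cal P}$. Odd
orders vanish, and the remainder is $O(l^{-4})$ up to logarithms. The integrand
of $J$ starts at second order in the external momenta, and $\delta/\delta\chi$
adds a factor $G_\perp$, so that it is $O(l^{-4+\gamma})$. Both are integrable.
The conditions hold in the expansions below, where the data are made of ordinary
Feynman integrals with an infrared cutoff.

The construction is also covariant under rescalings of length and field, which
change $L$ only by a constant. We take
$R_\Lambda(k)=Z_\Lambda k^2r(k^2/\Lambda^2)$ with
$Z_\Lambda=1+\partial_{k^2}\sigma(k,\rho_0)|_{k=0}$, where $\rho_0$ is the
minimum of $U$. The flow is then autonomous in the usual dimensionless
variables, and $\eta=-\Lambda\partial_\Lambda\ln Z_\Lambda$.

In the following we start the truncated flow at an arbitrary scale $\Lambda_0$
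from the data of the exact continuum theory and compare the two solutions order
by order. At finite $u_0$ and for $\Lambda_0\to\infty$ this is the usual initial
condition $\sigma=0$, $u=u_0$. The factor $Z_\Lambda$ in the regulator does not
affect the arguments, since at each step it is needed only to an order which has
already been shown to be exact.

\subsection{LNLPA at weak coupling}
\label{sec:weak}

The loop expansion is the expansion in $u_0$ at fixed $u_0\rho$. At tree level
$\sigma=0$, $u=u_0$ and $\chi=r+u_0\rho$. The operator in
Eq.~(\ref{eq:Lmatrix}) is then $S^{(2)}+R_\Lambda$ for an arbitrary
inhomogeneous field, and $L$ is the one-loop term of the exact action. Both $L$
and $J$ are of order $u_0^0$, so that the last term of Eq.~(\ref{eq:ansatz}) is
of two-loop order. Since $(1-{\cal P})S=0$, the Ansatz agrees with the exact
$\Gamma_\Lambda$ through one loop whenever its data do.

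The $n$-loop term of Eq.~(\ref{eq:flow2}) contains propagators and vertices with
at most $n-1$ loops. Taking $n=1$ shows that the data, and hence all vertices,
are exact at one loop. Taking $n=2$ shows that \emph{$\sigma(k,\rho)$ and
$u(k,\rho)$ are exact through two loops} for all $k$, $\rho$ and $\Lambda$.
Equation~(\ref{eq:flowU}) contains only the data, so \emph{$U$ is exact through
three loops}. The coefficients of the loop expansion are polynomials in $N$, and
these statements extend to the equations continued to $N=0$ and $N=1$.

\subsection{LNLPA at large $N$}
\label{sec:largeN}

Now let $\rho$ and $U$ be of order $N$, and $u$ and $\sigma$ of order $1/N$. The
exact action consists of the kinetic term, a term of order $N$ which depends
only on $\rho(\bd x)/N$, and a remainder of order one which depends on $X/N$
\cite{Moshe03}. The Ansatz has the same structure, because $F$ and the first
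trace in Eq.~(\ref{eq:L}) depend only on $\rho$. An $n$-point vertex is of order
$N^{1-n/2}$ if it comes from the density term and of order $N^{-n/2}$ if it
comes from the remainder.

For any functional of $\rho$ alone and any $a\geq2$ we have
\begin{subequations}
\label{eq:densityvertices}
\begin{align}
\Gamma^{(3)}_{1aa}(\bd k,\bd q,-\bd k-\bd q)&=\sqrt{2\rho}\;u(k)\, ,\\
\Gamma^{(4)}_{aa11}(\bd q,-\bd q,\bd k,-\bd k)&=U''+2\rho u'(k)\, ,\\
\Gamma^{(4)}_{aaaa}(\bd q,-\bd q,\bd k,-\bd k)&=U''
+\sum_\pm u(|\bd k\pm\bd q|)\, .
\end{align}
\end{subequations}
As usual at large $N$ \cite{Blaizot06}, we differentiate along characteristics,
\begin{equation}
d_\Lambda=\partial_\Lambda-v\,\partial_\rho\, ,\qquad
v=\frac N2\int_q\dot G_\perp(q)\, .
\end{equation}
At leading order, Eq.~(\ref{eq:flowU}) and the component $c=1$ of
Eq.~(\ref{eq:flow2}) become
\begin{subequations}
\label{eq:leadingN}
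\begin{align}
d_\Lambda U'&=0\, ,\\
d_\Lambda u^{-1}(k)&=N\int_q\dot G_\perp(q)\,G_\perp(|\bd k+\bd q|)\, .
\end{align}
\end{subequations}
These equations hold for the exact and for the truncated flow, so that $U$ and
$u$ are exact at leading order.

The flow of $\sigma$ starts at order $1/N$. For $c=2$ the only nonzero
three-point vertex is $\Gamma^{(3)}_{122}$. Hence the only index sum which gives
a factor $N$ is the one over $a\geq3$ in the first term of Eq.~(\ref{eq:flow2}),
and the remainder enters only through the forward scattering vertex
$f(\bd q,\bd k)=\Gamma^{(4)}_{3322}(\bd q,-\bd q,\bd k,-\bd k)$. By
Eqs.~(\ref{eq:densityvertices}) the other $k$ dependent terms add up to
$\dt\int_l[u-2\rho u^2G_\parallel](l)\,G_\perp(|\bd l+\bd k|)$. We subtract the
value at $k=0$ and define
\begin{equation}
g_{\bd k}(\bd l)=\frac12\sum_\pm G_\perp(|\bd l\pm\bd k|)-G_\perp(l)\, .
\end{equation}
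Up to terms of order $N^{-2}$ this yields
\begin{align}
\partial_\Lambda\sigma(k)&=\frac N2\int_q\dot G_\perp(q)
\big[f(\bd q,\bd k)-f(\bd q,0)\big]\nonumber\\
&\quad+\dt\int_l{\cal D}\,g_{\bd k}\, .
\label{eq:sigmaN}
\end{align}

The vertex $f$ is the derivative $\partial^2/\partial a_1\partial a_2$, at
$a_1=a_2=0$, of the action per volume for
\begin{equation}
X=\varphi_1^2+2a_1\cos\bd k\cdot(\bd x-\bd y)
+2a_2\cos\bd q\cdot(\bd x-\bd y)\, .
\end{equation}
The density $\rho=\varphi_1^2/2+a_1+a_2$ is then constant. Per volume,
$A=U+a_1\sigma(k)+a_2\sigma(q)$, while $L$ is a function of $\rho$ plus
\begin{equation}
\frac12\int_l\ln\big[1+2{\cal D}\,(a_1g_{\bd k}+a_2g_{\bd q})\big]\, .
\end{equation}
The operator $1-{\cal P}$ removes the terms of order zero and one in the $a_i$
at fixed $\rho$. The last term of Eq.~(\ref{eq:ansatz}) contributes to $f$ only
at order $N^{-3}$, because $\partial J/\partial a_i$ and $u$ are of order $1/N$.
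To order $N^{-2}$ we thus have
\begin{equation}
f(\bd q,\bd k)=U''+\sigma'(k)+\sigma'(q)
-2\int_l{\cal D}^2g_{\bd k}\,g_{\bd q}\, ,
\label{eq:forward}
\end{equation}
and Eq.~(\ref{eq:sigmaN}) becomes
\begin{equation}
d_\Lambda\sigma(k)=\dt\int_l{\cal D}g_{\bd k}
-N\int_l{\cal D}^2g_{\bd k}\int_q\dot G_\perp(q)\,g_{\bd q}\, .
\label{eq:sigmaN2}
\end{equation}

The right-hand side is a total derivative. Indeed, Eqs.~(\ref{eq:leadingN})
imply $d_\Lambda G_\perp=\dot G_\perp$ and therefore
$d_\Lambda g_{\bd k}=\dt g_{\bd k}$. With $d_\Lambda\rho=-v$ and
Eq.~(\ref{eq:D}) they also imply
\begin{equation}
d_\Lambda{\cal D}^{-1}(l)=\dt{\cal D}^{-1}(l)
+N\int_q\dot G_\perp(q)\,g_{\bd q}(\bd l)\, .
\end{equation}
Equation~(\ref{eq:sigmaN2}) therefore states that
$d_\Lambda[\sigma-\int_l{\cal D}g_{\bd k}]=0$. The exact transverse self-energy
at order $1/N$ is the exchange diagram $\int_l{\cal D}g_{\bd k}$ \cite{Moshe03},
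so the bracket vanishes at $\Lambda_0$. It follows that
\begin{equation}
\sigma(k,\rho)=\int_l{\cal D}(l)\,g_{\bd k}(\bd l)+O(N^{-2})
\label{eq:sigmaexact}
\end{equation}
for all $\Lambda$, i.e., \emph{$\sigma$ is exact at order $1/N$}. Through order
$N^0$, Eq.~(\ref{eq:flowU}) requires $\sigma$ and $u$ only at order $1/N$. Hence
\emph{$U$ is exact at next-to-leading order} as well. The last term of
Eq.~(\ref{eq:forward}), which completes the total derivative, vanishes at $q=0$
and is therefore lost in the BMW scheme.

\subsection{LNLPA at low temperature}
\label{sec:lowT}

We finally fix $N\geq2$ and write $\bd\varphi=\sqrt{2\rho}\,\bd n$ with
$\bd n^2=1$ and $\rho=\kappa+\tau$. The constant $\kappa$ is large and plays the
role of an inverse temperature, while $\tau$ is of order one. We consider
actions
\begin{equation}
\Gamma_\Lambda=\frac12\int_x(\nabla\bd\varphi)^2+W[\tau,\bd n]
\label{eq:W}
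\end{equation}
in which $W$ and its derivatives remain finite for $\kappa\to\infty$. Then $U$,
$u$ and $s=2\rho\sigma$ are of order one. In particular $u$ is not small, and
Sec.~\ref{sec:weak} does not apply. We first determine which vertices enter the
flow at order $1/\kappa$, and then show that the Ansatz reproduces them.

Let $\Pi=1-\bd n\bd n^T$. A variation $\delta\bd\varphi=\xi\bd n+\bd\pi$ with
$\bd\pi=\Pi\bd\pi$ gives, to second order,
\begin{subequations}
\begin{align}
\delta\tau&=\sqrt{2\rho}\,\xi+(\xi^2+\bd\pi^2)/2\, ,\\
\delta\bd n&=\bd\pi/\sqrt{2\rho}-(\xi\bd\pi+\bd n\bd\pi^2/2)/(2\rho)\, .
\end{align}
\end{subequations}
The blocks of $M=\Gamma^{(2)}_\Lambda+R_\Lambda$ are therefore
\begin{subequations}
\begin{align}
M_{\pi\pi}&=T+W_{nn}/(2\kappa)+O(\kappa^{-2})\, ,\\
M_{\xi\pi}&=B+O(\kappa^{-1})\, ,\\
M_{\xi\xi}&=2\kappa W_{\tau\tau}+\bd n^TC\bd n+\dots\, ,
\end{align}
\end{subequations}
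with $T=\Pi(C+W_\tau)\Pi$ and $B=\bd n^TC\Pi+W_{\tau n}$. Subscripts on $W$
denote functional derivatives, covariant on the sphere, and $T$ acts on the
range of $\Pi$. The omitted terms in $M_{\xi\xi}$ are of order one and contain
no explicit regulator. Using
$\det M=\det M_{\xi\xi}\det(M_{\pi\pi}-M_{\pi\xi}M_{\xi\xi}^{-1}M_{\xi\pi})$,
the right-hand side of Eq.~(\ref{eq:wetterich}) becomes
\begin{equation}
\frac12\dt\Tr\ln T+\frac{\Xi}{\kappa}+O(\kappa^{-2})\, ,
\label{eq:flowW}
\end{equation}
where
\begin{align}
\Xi&=\frac14\dt\Tr\big[T^{-1}\big(W_{nn}-B^TW_{\tau\tau}^{-1}B\big)\big]
\nonumber\\
&\quad+\frac14\dt\Tr\big[W_{\tau\tau}^{-1}\,\bd n^TC\bd n\big]\, .
\label{eq:Xi}
\end{align}
The flow of the data follows by putting $\tau=\bar\tau+\delta\tau$ and
$\bd n=(\sqrt{1-\bd\theta^2},\bd\theta)$ and expanding to second order in
$\delta\tau$ and $\bd\theta$. The coefficient of $|\bd\theta_{\bd k}|^2/2$ in
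$W$ is $s(k)$, and that of $|\delta\tau_{\bd k}|^2/2$ is $u(k)$, up to terms
which vanish for $\kappa\to\infty$.

The first term of Eq.~(\ref{eq:flowW}) depends on $W$ only through
$W_\tau(\bd x)$, whose parts of order zero and one are fixed by the data. The
part of second order appears linearly in a trace with translation invariant
operators. Only its integral over $\bd x$ enters, and this is the $\bar\tau$
derivative of the quadratic part of $W$. The first term thus closes on the data,
whatever the higher vertices are. Consequently $U$, $s$ and $u$ are exact at
order $\kappa^0$ for any Ansatz of the form (\ref{eq:W}).

For the flow of $U$ and $s$ we can set $\delta\tau=0$. The first term of
Eq.~(\ref{eq:flowW}) then contains only $U$ and $s$, so that the correction of
order $1/\kappa$ to $u$ is not needed. It remains to expand $\Xi$ to order
$\bd\theta^2$. Since $W$ is even in $\bd\theta$ and $B=O(\bd\theta)$, this
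requires, apart from the data, only the leading order of
\begin{equation}
W_{\tau\theta\theta}\, ,\quad W_{\theta\theta\theta\theta}\, ,\quad
W_{\tau\tau\theta\theta}(\bd q,-\bd q,\bd k,-\bd k)\, .
\label{eq:needed}
\end{equation}
The last vertex occurs only in the second trace of Eq.~(\ref{eq:Xi}), where it
multiplies translation invariant operators. This is why its two $\tau$ legs
carry no net momentum.

We now compute these vertices for the exact flow. At leading order,
$\partial_\Lambda W=\frac12\dt\Tr\ln T$ is solved by a Legendre transformation,
as it is at large $N$ \cite{DAttanasio97},
\begin{subequations}
\label{eq:W0}
\begin{align}
W_0&=\mathop{\rm ext}_\chi\Big\{\int_x\Big(\chi\tau-\frac{\chi^2}{2u_0}\Big)
+\Omega[\chi,\bd n]\Big\}\, ,\\
\Omega&=\frac12\Tr\ln\Pi(C+\chi)\Pi\, .
\end{align}
\end{subequations}
Indeed, at the extremum $\chi=\delta W_0/\delta\tau$ and
$\partial_\Lambda W_0=\dt\Omega$. This solution is the Gaussian integral over
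the Goldstone modes, with $\chi$ the field which decouples the interaction. For
$u_0=\infty$ it describes the nonlinear $\sigma$ model. The divergences of
$\Omega$ are proportional to $\int_x\chi$ and $\int_x(\nabla\bd n)^2$ and are
absorbed in $\kappa$ and in the normalization of the field.

Jacobi's identity for complementary minors,
$\det(\Pi K\Pi)=\det K\det(\bd n^TK^{-1}\bd n)$, applied to
$K_{ab}=\delta_{ab}(C+\chi)$, gives
\begin{subequations}
\begin{align}
\Omega&=\frac{N-1}{2}\Tr\ln{\cal G}^{-1}+\Omega_1[\chi,\bd n]\, ,\\
\Omega_1&=\frac12\Tr\ln({\cal G}\circ X_n)-\frac12\Tr\ln{\cal G}\, ,
\end{align}
\end{subequations}
where now ${\cal G}=(C+\chi)^{-1}$ and $X_n=\bd n(\bd x)\cdot\bd n(\bd y)$. The
term $\Omega_1$ is $O(\bd\theta^2)$. Let $F_0[\tau]$ be the extremum without it,
which is attained at $\chi_0=\delta F_0/\delta\tau$. The Hessian with respect to
$\chi$ at this point is $-[F_0^{(2)}]^{-1}$. Treating $\Omega_1$ as a
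perturbation we find
\begin{equation}
W_0=F_0+\Omega_1[\chi_0,\bd n]+\frac12\int_{x,y}j\,F_0^{(2)}j
+O(\bd\theta^6)\, ,
\label{eq:W0exp}
\end{equation}
with $j=\delta\Omega_1/\delta\chi$ evaluated at $\chi_0$.

Next we take $\kappa\to\infty$ in the Ansatz. The kernel
$\hat\sigma=O(1/\kappa)$ drops out of ${\cal G}$, while $X/2\kappa\to X_n$ and
$(X-Y)/2\kappa\to1$. The unit operator in the second trace of Eq.~(\ref{eq:L})
becomes negligible, and $\Tr\ln(2\kappa\hat u)$ cancels in the difference
\begin{equation}
L[\chi,X]-L[\chi,X-Y]\to\Omega_1[\chi,\bd n]\, .
\end{equation}
Once $1-{\cal P}$ or $\delta/\delta\chi$ has been applied, the limit can be
taken under the loop integral. The bounds of Sec.~\ref{sec:ansatz} are uniform
in $\kappa$, because each factor $2\kappa uG_\perp$ is accompanied by
$(1+2\kappa uG_\perp)^{-1}$. Since $L[\chi,X-Y]$ depends only on $\tau$, the
Ansatz is of the form (\ref{eq:W}), with the limit
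\begin{equation}
W=A+(1-{\cal P})\big(E[\tau]+\Omega_1[\chi,\bd n]\big)
+\frac12\int_{x,y}J\hat uJ\, .
\label{eq:Wansatz}
\end{equation}
Here $J=\delta\Omega_1/\delta\chi$, and the form of $E$ will not matter.

The data are exact at leading order, so that $A={\cal P}W_0$ and $F={\cal P}F_0$.
Therefore
\begin{equation}
\chi_0(\bd x)-\chi(\bd x)
=\frac{\delta}{\delta\tau(\bd x)}(1-{\cal P})F_0\, .
\label{eq:dchi}
\end{equation}
The functional $(1-{\cal P})F_0$ is $O(\delta\tau^3)$ for every $\bar\tau$. Hence
$\chi_0-\chi$ is $O(\delta\tau^2)$, and its integral over $\bd x$, which is a
derivative with respect to $\bar\tau$, is $O(\delta\tau^3)$. Subtracting
Eq.~(\ref{eq:W0exp}) from Eq.~(\ref{eq:Wansatz}) leaves three contributions. The
first is a functional of $\tau$ alone, which has no $\theta$ legs. The second is
the difference of the terms quadratic in $J$ and $j$. It is
$O(\delta\tau\,\bd\theta^4)$, since $\hat u=F_0^{(2)}$ and $J=j$ for constant
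$\tau$. The third is $\Omega_1[\chi,\bd n]-\Omega_1[\chi_0,\bd n]$, which starts
at order $\delta\tau^2\bd\theta^2$. By Eq.~(\ref{eq:dchi}) it vanishes at this
order when the two $\tau$ legs carry no net momentum.

None of these contributes to the vertices (\ref{eq:needed}). Through order
$1/\kappa$ the functions $U$ and $s$ thus obey the same equations in the
truncated and in the exact flow. We conclude that \emph{$U$ is exact through
order $1/\kappa$ and $\sigma=s/2\rho$ through order $1/\kappa^2$}, for all
momenta. The last term of Eq.~(\ref{eq:W0exp}) is a product of two loops which
contributes to $W_{\theta\theta\theta\theta}$ at leading order. It is the reason
for the term $J\hat uJ$ in the Ansatz.

\section{Results}
\label{sec:results}

We now translate these statements into results for physical quantities. The
exact expansions quoted below are well known. The new point is that they all
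follow from the closed Eqs.~(\ref{eq:flowU}) and (\ref{eq:flow2}), with no
tuning of the regulator. Table~\ref{tab:compare} compares the LNLPA with earlier
truncations.

\begin{table*}[ht]
\caption{Next-to-leading order coefficients from different truncations. The
first two rows refer to $D=3$ and $N\to\infty$. The last three rows are given
relative to the exact value. The LNLPA entries are exact for every regulator.
\label{tab:compare}}
\begin{ruledtabular}
\begin{tabular}{l l l l}
Quantity & Earlier scheme & Value & LNLPA\\
\\
$N\eta$ & BMW \cite{Benitez12} & 0.23 & $8/(3\pi^2)\simeq0.270$\\
$N(1-\nu)$ & BMW \cite{Benitez12} & 1.034 & $32/(3\pi^2)\simeq1.081$\\
$b_2$ in $D=2$ for $N=3,\,9,\,100$ & DE, order $\partial^2$ \cite{Gersdorff01}
& 0.79, 0.84, 0.87 & 1\\
Coefficient of $u_0^2\ln k$ for $N=1$ & BMW \cite{Blaizot07}
& deviates by 8\% & 1\\
Coefficient of $u_0^2\ln k$ for any $N$ & sym. NLPA, Eq.~(\ref{eq:ratio})
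& $(N+8)/(3N+6)$ & 1\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{Critical exponents $\eta$, $\nu$ and $\omega$}

In $D=4-\epsilon$ we parametrize the solutions by
$g=\Lambda^{-\epsilon}U''(\rho_0)/Z_\Lambda^2$ and
$m^2=2\rho_0U''(\rho_0)/(Z_\Lambda\Lambda^2)$. The two-loop data determine the
flow of $g$ through order $g^3$, and the flows of $m^2$ and $\ln Z_\Lambda$
through order $g^2$. At the fixed point $g$ and $m^2$ are of order $\epsilon$.
By Sec.~\ref{sec:weak}, the exponents therefore take their exact values
\cite{ZinnJustin02} through order $\epsilon^2$,
\begin{subequations}
\begin{align}
\eta&=\frac{N+2}{2(N+8)^2}\,\epsilon^2\, ,\qquad
\omega=\epsilon-\frac{9N+42}{(N+8)^2}\,\epsilon^2\, ,\\
\nu&=\frac12+\frac{N+2}{4(N+8)}\,\epsilon\nonumber\\
&\quad+\frac{(N+2)(N^2+23N+60)}{8(N+8)^3}\,\epsilon^2\, .
\end{align}
\end{subequations}

At large $N$ the exponents are read off from the logarithms in the expansion of
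the self-energy and of the equation of state. Both are exact at next-to-leading
order by Sec.~\ref{sec:largeN}, for any $2<D<4$. In $D=3$ this gives
\cite{Moshe03}
\begin{equation}
\eta=\frac{8}{3\pi^2N}\, ,\quad\nu=1-\frac{32}{3\pi^2N}\, ,\quad
\omega=1-\frac{64}{3\pi^2N}\, .
\end{equation}

In $D=2+\epsilon$ we use the solutions with $u_0=\infty$, whose only
dimensionless coupling is $t=\Lambda^\epsilon/(2Z_\Lambda\rho_0)$. By
Sec.~\ref{sec:lowT}, $\rho_0$ is exact through order $1/\kappa$ and $Z_\Lambda$
through order $1/\kappa^2$. The running anomalous dimension is thus exact
through order $t^2$, and the coefficients in
\begin{equation}
\Lambda\partial_\Lambda t=\epsilon t-b_1t^2-b_2t^3+o(t^3)
\end{equation}
are those of the exact flow with the same regulator. In $D=2$ they have the
universal values $b_1=(N-2)/(2\pi)$ and $b_2=(N-2)/(2\pi)^2$ \cite{Brezin76}.
Both vanish for $N=2$, as the Kosterlitz-Thouless line of fixed points requires.
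For $N>2$ the fixed point lies at $t=O(\epsilon)$, and through order
$\epsilon^2$ we obtain the exact results \cite{Brezin76}
\begin{equation}
\eta=\frac{\epsilon}{N-2}-\frac{(N-1)\,\epsilon^2}{(N-2)^2}\, ,\qquad
\frac1\nu=\epsilon+\frac{\epsilon^2}{N-2}\, .
\end{equation}

\subsection{Outside the scaling regime}

At $\rho=0$ and at order $u_0^2$, Sec.~\ref{sec:weak} gives the exact
self-energy
\begin{equation}
\sigma(k)=-\frac{N+2}{2}\,u_0^2\,\big[I(k)-I(0)\big]\, ,
\label{eq:sunset}
\end{equation}
where $I(k)=\int_{q,l}G_\perp(q)G_\perp(l)G_\perp(|\bd k+\bd q+\bd l|)$. In
$D=3$ this term behaves as $(N+2)u_0^2\ln k/(32\pi^2)$ at large $k$.

For comparison we expand the symmetric NLPA equations of
Ref.~\cite{Hasselmann12} to the same order. Up to terms independent of $k$ they
read
\begin{subequations}
\begin{align}
\partial_\Lambda u(k)&=-(N+8)u_0^2\int_q\dot G_\perp(q)G_\perp(|\bd k+\bd q|)\, ,\\
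\partial_\Lambda\sigma(k)&=\int_q\dot G_\perp(q)\,u(|\bd k+\bd q|)\, .
\end{align}
\end{subequations}
The first integrates to $-(N+8)u_0^2/2$ times the bubble integral. The second
then integrates to $-(N+8)u_0^2I(k)/6$. Thus
\begin{equation}
\frac{\sigma_{\rm NLPA}(k)}{\sigma(k)}=\frac{N+8}{3(N+2)}
\label{eq:ratio}
\end{equation}
at this order. The ratio is $5/6$ for $N=2$ and tends to $1/3$ for large $N$.

At large $N$ the LNLPA is exact over the entire crossover from this perturbative
regime to anomalous scaling. At criticality in $D=3$, Eq.~(\ref{eq:sigmaexact})
holds with $G_\perp(l)=1/l^2$ and ${\cal D}(l)=u_0l/(l+Nu_0/16)$. The crossover
is commonly probed by the coefficient $c$ of the shift of the Bose-Einstein
condensation temperature, which in our normalization is
\begin{equation}
c=\frac{128\pi}{3u_0}\,\zeta(3/2)^{-4/3}\int_0^\infty dk\,
\frac{\sigma(k)}{k^2+\sigma(k)}\, .
\end{equation}
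For the self-energy (\ref{eq:sigmaexact}) the integral is $u_0/16$ at leading
order \cite{Baym00}. The LNLPA therefore has the exact large $N$ limit
$c=(8\pi/3)\zeta(3/2)^{-4/3}\simeq2.33$.

\section{Conclusions}
\label{sec:conclusions}

We have extended the nonlocal potential approximation by field dependent
couplings and by two invariant terms which introduce no further unknown
functions. The only approximation is still the form of the effective average
action. The resulting flow gives the potential and the transverse two-point
function exactly at next-to-leading order at weak coupling, at large $N$ and at
low temperature, for all momenta and all smooth regulators. It thereby removes
known errors of the NLPA, the BMW scheme and the derivative expansion in these
limits.

Our statements hold order by order in the respective expansions. We have not
solved the equations for small $N$ in $D=3$, nor shown that they have a fixed
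point there, and we make no claim to improve on the best numerical exponents
\cite{DePolsi20} in that case. A numerical solution needs the same grid as the
BMW scheme, but each step is more expensive, since the vertices in
Eq.~(\ref{eq:flow2}) are themselves one-loop integrals. It would show how much
of the accuracy gained in the three limits survives in between.

\end{document}
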